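\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{On the self-similarity of free solvable and free polynilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20E08; Secondary 20E10, 20E22, 20F16}

\begin{abstract}
We prove that every free polynilpotent group of finite rank, and in particular every free solvable group of finite rank, has a faithful self-similar action on a regular rooted tree. For a non-abelian free solvable group we also decide which of the usual additional conditions can be met. The action can be chosen finite-state if and only if the group is metabelian, and it is never transitive on the first level. Thus a free solvable group of finite rank is an automaton group precisely when its derived length is at most two.
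\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $Y$ be a finite set and let $Y^*$ be the rooted tree of words over $Y$. A group $G$ is {\bf self-similar}, or state-closed, if it has a faithful action on this tree such that for all $g\in G$ and $y\in Y$ there is an element $g|_y\in G$ with
\begin{equation}\label{action}
(yv)\cdot g=(y\cdot g)\,(v\cdot g|_y)\quad\hbox{ for all } v\in Y^*.
\end{equation}
The elements $g|_y$, $(g|_y)|_{y'},\ldots$ are the sections of $g$. The action is {\bf transitive} if $Y$ is a single orbit, and {\bf finite-state} if every element has only finitely many sections. A finitely generated group with a faithful finite-state self-similar action is an {\bf automaton group}, that is, it is generated by the states of a finite invertible automaton. Since the sections are required to lie in $G$ itself, embedding a group in a self-similar group does not show that it is self-similar.

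The basic tool for deciding whether an abstract group is self-similar is that of a {\bf virtual endomorphism}, a homomorphism to $G$ from a subgroup of finite index \cite{Nek}, \cite{NS}. Free abelian groups were treated in this way by Nekrashevych and Sidki \cite{NS}, nilpotent groups by Berlatto and Sidki \cite{BeS} and by Mathieu \cite{Mat}, and several classes of metabelian groups by Kochloukova and Sidki \cite{KS}. Dantas and Sidki showed in \cite{DS} that $\Z\wr\Z$ has no faithful transitive self-similar action. Dantas, Santos and Sidki \cite{DSS} then used several virtual endomorphisms at once to obtain intransitive actions of the groups $\Z^l\wr\Z^n$. Further wreath products appear in the work of Bartholdi and Sidki \cite{BaS}, and groups such as $\Z\wr(\Z\wr\Z)$ in later work of Dantas and his collaborators.

For free solvable groups these works provide embeddings. Brunner and Sidki \cite{BrS} represented the free metabelian groups of finite rank by finite-state automorphisms of the binary tree, and the Magnus embedding places a free solvable group inside an iterated wreath product of free abelian groups. This leaves the following problem: which free solvable groups are themselves self-similar, and which are automaton groups? We give a complete answer for finite rank.

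Let $F$ be the free group with basis $x_1,\ldots,x_n$, and let $c_1,\ldots,c_k$ be positive integers. Put
\begin{equation}\label{series}
F_0=F,\qquad F_j=\gamma_{c_j+1}(F_{j-1})\quad\hbox{ for }1\le j\le k,
\end{equation}
where $\gamma_i$ denotes the $i$-th term of the lower central series. The group $F/F_k$ is a {\bf free polynilpotent} group of rank $n$. When $k=d$ and all $c_j$ are equal to $1$, it is the free solvable group $S_{n,d}=F/F^{(d)}$ of derived length $d$.

\bigskip
\noindent{\bf Theorem A.} {\it Every free polynilpotent group of finite rank is self-similar. In particular $S_{n,d}$ is self-similar for all $n$ and $d$.}

\bigskip
The proof is by induction on $k$. The group $G=F/F_{k+1}$ embeds in a verbal wreath product $W$ with top group $F/F_k$, and it is not hard to write down enough virtual endomorphisms of $W$. The difficulty is that they do not preserve $G$. We map a subgroup of finite index in $G$ onto $W$, in such a way that the virtual endomorphisms we need can be lifted back to $G$.

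In the metabelian case there is a more economical construction.

\bigskip
\noindent{\bf Theorem B.} {\it For $n\ge 2$ the free metabelian group $S_{n,2}$ is generated by an automaton with the $n+1$ states $1,x_1,\ldots,x_n$ over an alphabet of $(n+1)2^n$ letters.}

\bigskip
The next two results show that Theorems A and B cannot be strengthened in the obvious directions.

\bigskip
\noindent{\bf Theorem C.} {\it If $n\ge 2$ and $d\ge 3$, then no faithful self-similar action of $S_{n,d}$ is finite-state.}

\bigskip
\noindent{\bf Theorem D.} {\it If $n\ge 2$ and $d\ge 2$, then no faithful self-similar action of $S_{n,d}$ is transitive.}

\bigskip
The group $\Z^n$ has a faithful transitive finite-state action \cite{NS}. Hence for $n\ge2$ the group $S_{n,d}$ is always self-similar, it is an automaton group exactly when $d\le 2$, and it is transitive self-similar exactly when $d=1$.

Theorem D is a direct adaptation of the argument of Dantas and Sidki for $\Z\wr\Z$, and we include it because the same lemma is needed for Theorem C. The proof of Theorem C applies that lemma to two consecutive factors of the derived series. A finite-state action then gives rise to only finitely many homomorphisms from a certain free abelian group, all with non-trivial kernels, and from these kernels we build an element that acts trivially.

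Section \ref{prel} collects preliminaries. In Sections \ref{wreath} and \ref{lift} we construct the virtual endomorphisms of $W$ and lift them. Theorem A is proved in Section \ref{proofA}, Theorem B in Section \ref{proofB}, and Theorems C and D in Section \ref{proofCD}.

\section{Preliminaries}\label{prel}

\subsection{Self-similar structures}
A {\bf self-similar structure} on a group $G$ is a finite right $G$-set $Y$ together with a map $(y,g)\mapsto g|_y\in G$ such that
\begin{equation}\label{cocycle}
(gh)|_y=g|_y\;h|_{y\cdot g}\quad\hbox{ for all }g,h\in G,\ y\in Y.
\end{equation}
Formula (\ref{action}) then defines an action of $G$ on $Y^*$, and $G$ is self-similar exactly when this action is faithful for some structure. For words we put $g|_{\emptyset}=g$ and $g|_{yv}=(g|_y)|_v$, so that (\ref{cocycle}) also holds with a word in place of $y$. An element acts trivially on $Y^*$ if and only if it and all its sections fix $Y$ pointwise. In particular the kernel of the action is closed under taking sections.

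\subsection{Separating sets of virtual endomorphisms}
Virtual endomorphisms are composed as partial maps, and the domain of a composite again has finite index. We say that a set $\Phi$ of virtual endomorphisms of $G$ is {\bf separating} if for every finite subset $E\subseteq G\setminus\{1\}$ there is a composite $\psi$ of elements of $\Phi$ with
$$E\cap\dom\psi=\emptyset .$$
It is important for the induction that a single composite works for all of $E$. A group with a separating set is clearly residually finite. The following construction is standard, see \cite{DSS}, \cite{NS}.

\begin{lemma}\label{sep}
A group with a finite separating set of virtual endomorphisms is self-similar.
\end{lemma}

\begin{proof}
For $\varphi\in\Phi$ choose a right transversal of $H_\varphi=\dom\varphi$ containing $1$. Let $Y$ be the disjoint union of the coset spaces $H_\varphi\backslash G$. If $t,t'$ belong to the transversal and $H_\varphi tg=H_\varphi t'$, put $g|_{H_\varphi t}=\varphi(tgt'^{-1})$. This satisfies (\ref{cocycle}). Let $y_\varphi\in Y$ be the trivial coset of $H_\varphi$. An element $g$ fixes $y_\varphi$ exactly when $g\in H_\varphi$, and then its section there is $\varphi(g)$. So the stabilizer of the word $y_{\varphi_1}\cdots y_{\varphi_k}$ is the domain of $\varphi_k\circ\cdots\circ\varphi_1$. Hence every non-trivial element moves some word.
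\end{proof}

\subsection{Free nilpotent groups}\label{nilp}
Let $N$ be a free nilpotent group of finite rank. For $m\ge1$ let $\delta_m$ be the endomorphism that raises each free generator to the power $m$. It acts on the free abelian group $\gamma_j(N)/\gamma_{j+1}(N)$ as multiplication by $m^j$. Therefore $\delta_m$ is injective, its image has finite index, and the subgroups $\delta_2^t(N)$ form a descending chain with trivial intersection. Thus
\begin{equation}\label{dilation}
\{\delta_2^{-1}\}\hbox{ is a separating set for }N.
\end{equation}

The next lemma is well known, see \cite{BNNN}.

\begin{lemma}\label{discr}
Let $P$ be a free nilpotent group of class $c$ and arbitrary rank, and let $N$ be the free nilpotent group of class $c$ on $b_1,\ldots,b_c$. For every finite subset $E\subseteq P\setminus\{1\}$ there is a homomorphism $\eta:P\to N$ with $1\notin\eta(E)$.
\end{lemma}

\begin{proof}
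Let $z_1,z_2,\ldots$ be the finitely many free generators of $P$ that occur in $E$. Send $z_i$ to $b_1^{\lambda_{i1}}\cdots b_c^{\lambda_{ic}}$ and all other generators to $1$. Let $g\in E$ lie in $\gamma_j(P)\setminus\gamma_{j+1}(P)$, so $j\le c$. By the theorem of Magnus and Witt, the class of $g$ in the $j$-th lower central factor is a non-zero homogeneous non-commutative polynomial $\sum f_{i_1\ldots i_j}z_{i_1}\cdots z_{i_j}$. The class of its image is obtained by substituting $\sum_l\lambda_{il}b_l$ for $z_i$. In the result, the coefficient of $b_1\cdots b_j$ is
$$\sum f_{i_1\ldots i_j}\lambda_{i_11}\cdots\lambda_{i_jj},$$
which is a non-zero polynomial in the $\lambda_{il}$. Choose integers $\lambda_{il}$ at which none of these finitely many polynomials vanishes.
\end{proof}

\subsection{The embeddings of Magnus and Shmel'kin}\label{magnus}
Let $R$ be a normal subgroup of $F$ and $Q=F/R$. The Cayley graph $\Gamma$ of $Q$ has an edge $(q,i)$ from $q$ to $qx_i$ for all $q\in Q$ and $1\le i\le n$. We identify a word with the path that it labels starting at $1$, so that $R=\pi_1(\Gamma,1)$. For a subgroup $U$ of $F$ we use in the same way the Schreier graph with vertices $Ug$ and edges $(Ug,i)$, whose fundamental group is $U$.

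Let $P_a$ be the free nilpotent group of class $c$ on symbols $a_{i,q}$, one for each edge of $\Gamma$. The group $Q$ acts on it by $q\,a_{i,q'}\,q^{-1}=a_{i,qq'}$.

\begin{lemma}[\cite{Mag}, \cite{Shm}]\label{shmelkin}
The map $x_i\mapsto a_{i,1}x_i$ induces an embedding of $F/\gamma_{c+1}(R)$ in $P_a\rtimes Q$.
\end{lemma}

\begin{proof}
A word $w$ is sent to the product of the symbols $a_{i,q}^{\pm1}$ read along its path, followed by $wR$. So the kernel lies between $\gamma_{c+1}(R)$ and $R$. A spanning tree of $\Gamma$ gives a free basis of $R$. After the symbols of the edges of the tree are deleted, this basis is mapped bijectively onto the remaining symbols. Hence the kernel is $\gamma_{c+1}(R)$.
\end{proof}

For $c=1$ this identifies $R/R'$ with the group of integral $1$-cycles of $\Gamma$, and conjugation corresponds to left translation. Now let
$$G=S_{n,d},\qquad B=G^{(d-1)},\qquad Q=G/B,\qquad\hbox{where } n,d\ge2.$$
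We write $B$ additively, as a left $\Z[Q]$-module, and use the following facts.

\smallskip
1. The module $B$ is a non-zero submodule of $\Z[Q]^n$. The quotient embeds in $\Z[Q]$ by the boundary map, so $B\cap m\Z[Q]^n=mB$ for every $m\ge1$.

2. The group $Q$ has a finite series with free abelian factors. So it is torsion-free and $\Z[Q]$ has no zero divisors \cite{Hig}. Hence $B$ is a torsion-free $\Z[Q]$-module, and it has infinite rank as an abelian group.

3. The centralizer in $G$ of any element outside $B$ is cyclic (Mal'cev \cite{Mal}).

\section{Virtual endomorphisms of a verbal wreath product}\label{wreath}

In this section $Q$ is a group generated by $x_1,\ldots,x_n$ that has a finite separating set $\Phi$, and $c\ge1$. Let $P$ be the free nilpotent group of class $c$ on the symbols
$$a_{i,q},\quad b_{l,q}\qquad(1\le i\le n,\ 1\le l\le c,\ q\in Q).$$
We call $q$ the position of the symbol. The group $Q$ acts on $P$ by multiplying positions on the left. Put
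$$W=P\rtimes Q,\qquad a_i=a_{i,1},\qquad b_l=b_{l,1}.$$
Let $P_a$ be the subgroup generated by the $a_{i,q}$, and let $N=\langle b_1,\ldots,b_c\rangle$. Define a homomorphism
$$\varepsilon:W\to N,\qquad\varepsilon(b_{l,q})=b_l,\quad\varepsilon(a_{i,q})=1,\quad\varepsilon(Q)=1.$$
A virtual endomorphism $\theta$ of $W$ is called {\bf admissible} if $P\subseteq\dom\theta$ and $\theta(P)\subseteq P$.

\begin{prop}\label{prop-wreath}
There is a finite set $\Theta$ of admissible virtual endomorphisms of $W$ with the following property. For every finite set $E$ of non-trivial elements of $P_a\rtimes Q$ there is a composite $\theta$ of elements of $\Theta$ such that
$$\varepsilon\theta(g)\ne1\quad\hbox{ for all } g\in E\cap\dom\theta .$$
\end{prop}

\begin{proof}
1. {\it Automorphisms.} Any choice of images in $P$ for the $a_i$ and $b_l$ extends to an endomorphism of $W$ that fixes $Q$ pointwise. In this way we define automorphisms
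$$\tau_{il}:a_i\mapsto a_ib_l,\qquad\qquad\sigma_q:b_l\mapsto b_{l,q}\ \hbox{ for all }l,$$
where the remaining $a$'s and $b$'s are fixed. Let $\mathcal A$ be the group generated by the $\tau_{il}$ and $\sigma_{x_1},\ldots,\sigma_{x_n}$. Since $\sigma_q\sigma_{q'}=\sigma_{q'q}$, it contains every $\sigma_q$. The automorphism $\sigma_q\tau_{il}\sigma_q^{-1}$ sends $a_i$ to $a_ib_{l,q}$ and fixes all $b_{l',q'}$ and all $a_j$ with $j\ne i$. So for arbitrary words $v_1,\ldots,v_n$ in the symbols $b_{l,q}$, the group $\mathcal A$ contains the automorphism
\begin{equation}\label{alpha}
a_i\mapsto a_iv_i\quad(1\le i\le n),\qquad b_l\mapsto b_l\quad(1\le l\le c).
\end{equation}

Let $\pi:P\to N$ be the retraction that deletes all symbols except $b_1,\ldots,b_c$. We claim that for a finite set $E_1\subseteq P_a\setminus\{1\}$ there is $\alpha\in\mathcal A$ such that
\begin{equation}\label{gather}
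\pi\alpha(g)\ne1\quad\hbox{ for all }g\in E_1.
\end{equation}
Take $\eta:P_a\to N$ as in Lemma \ref{discr}. Let $S\subseteq Q$ be a finite set containing the positions of the symbols that occur in $E_1$. Define $\alpha$ by (\ref{alpha}) with
$$v_i=\prod_{q\in S}q^{-1}\,\eta(a_{i,q})\,q,$$
the product being taken in any order. For $q\in S$ we have $\alpha(a_{i,q})=a_{i,q}\cdot qv_iq^{-1}$. The only factor of $qv_iq^{-1}$ whose symbols have position $1$ is the one indexed by $q$. Hence $\pi\alpha(a_{i,q})=\eta(a_{i,q})$, and (\ref{gather}) follows.

\medskip
2. {\it Restriction to a subgroup.} Maps of the following kind are used for wreath products in \cite{BaS} and \cite{DSS}. For a virtual endomorphism $\varphi:H\to Q$ define $\widehat\varphi:P\rtimes H\to W$ to be $\varphi$ on $H$, and on $P$ put
$$\widehat\varphi(a_{i,q})=\begin{cases}a_{i,\varphi(q)}&\hbox{if }q\in H,\\ 1&\hbox{if }q\notin H,\end{cases}\qquad
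\widehat\varphi(b_{l,q})=\begin{cases}b_{l,\varphi(q)}&\hbox{if }q\in H,\\ 1&\hbox{if }q\notin H.\end{cases}$$
Left multiplication by an element of $H$ preserves both $H$ and its complement, so $\widehat\varphi$ is a homomorphism. It is admissible, and the construction commutes with composition. Suppose that $g\in P$ is written with symbols whose positions lie in a set $S$ with $S\cap H\subseteq\{1\}$. Then
\begin{equation}\label{read}
\varepsilon\widehat\varphi(g)=\pi(g).
\end{equation}

\medskip
3. {\it The set $\Theta$.} Let $\Theta$ consist of the above generators of $\mathcal A$, their inverses, and the maps $\widehat\varphi$ for $\varphi\in\Phi$. Given $E$, put $E_1=E\cap P_a$ and choose $\alpha$ as in (\ref{gather}). Let $S\subseteq Q$ be a finite set containing the positions of the symbols that occur in $\alpha(E_1)$ and the images in $Q$ of the elements of $E\setminus E_1$. Since $\Phi$ is separating, it has a composite $\psi$ with $S\cap\dom\psi\subseteq\{1\}$. Put $\theta=\widehat\psi\circ\alpha$.

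If $g\in E\setminus E_1$, then $\alpha(g)$ has the same non-trivial image in $Q$ as $g$, so $g\notin\dom\theta$. If $g\in E_1$, then $\varepsilon\theta(g)=\pi\alpha(g)\ne1$ by (\ref{read}) and (\ref{gather}).
\end{proof}

\section{Lifting virtual endomorphisms to a free polynilpotent group}\label{lift}

In this section $n\ge2$ and $k\ge1$. With the notation (\ref{series}) we put
$$R=F_k,\qquad Q=F/R,$$
and we assume that $Q$ has a finite separating set. Note that $R$ is non-trivial, fully invariant and contained in $F'$. So each element of $Q$ has a well-defined vector of exponent sums in $\Z^n$.

\subsection{A free factor of a subgroup of finite index}
We use the following observation on graphs, in the spirit of M.~Hall's theorem on free factors.

\begin{lemma}\label{basis}
Let $w_1,\ldots,w_s$ be closed paths at the base point of a connected graph $\Sigma$, and let $e_1,\ldots,e_s$ be edges. Suppose that $w_i$ crosses $e_i$ exactly once and does not cross $e_j$ for $j>i$. Then $w_1,\ldots,w_s$ are part of a free basis of $\pi_1(\Sigma)$.
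\end{lemma}

\begin{proof}
The rest of the path $w_i$ joins the endpoints of $e_i$ and avoids $e_i,\ldots,e_s$. By induction on $i$, these endpoints can be joined by a path that avoids all of $e_1,\ldots,e_s$. So $\Sigma$ has a spanning tree containing none of these edges. In the corresponding basis, $w_i$ involves the generator of $e_i$ exactly once and does not involve the generators of the $e_j$ with $j>i$. Hence Nielsen transformations replace these generators successively by $w_1,\ldots,w_s$.
\end{proof}

\begin{lemma}\label{factor}
For every $r\ge1$ there are an integer $m\ge1$, elements $u_1,\ldots,u_r\in R$, a subgroup $U$ of finite index in $F$ containing $R$, and a homomorphism $\rho_0:U\to F$ such that

a) $x_1^m,\ldots,x_n^m,u_1,\ldots,u_r$ are part of a free basis of $U$;

b) $\rho_0(x_i^m)=x_i$ for all $i$, and $\rho_0(R)\subseteq R$.
\end{lemma}

\begin{proof}
The Cayley graph $\Gamma$ of $Q$ contains a simple cycle, because $R\ne1$. Translating it by suitable large powers of $x_1x_2$, we obtain $r$ disjoint cycles all of whose vertices have positive first and second exponent sums. Fix a spanning tree of $\Gamma$. On the $l$-th cycle choose an edge $e_l$ outside the tree, and let $u_l\in R$ be the corresponding basis element. The path $u_l$ crosses $e_l$ once, and all its other edges lie in the tree.

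Choose an integer $M$ larger than the first two exponent sums of the initial vertex of every $e_l$. Since $Q$ is residually finite, there is a normal subgroup $U_2$ of finite index in $F$, containing $R$, with two properties. First, distinct vertices of the paths $u_1,\ldots,u_r$ have distinct images in $F/U_2$. Second, all exponent sums of elements of $U_2$ are divisible by $M$. Put
$$m=|F:U_2|,\qquad U_1=\langle x_1^m,\ldots,x_n^m\rangle F_1,\qquad U=U_1\cap U_2 .$$
By Section \ref{nilp}, the group $U_1/F_1=\delta_m(F/F_1)$ has finite index in $F/F_1$. So $U$ has finite index in $F$, and it contains $R$ and the elements $x_i^m$.

All exponent sums of elements of $U_1$ are divisible by $m$. Hence, in the Schreier graph of $U$, the closed path $x_i^m$ crosses the edge $f_i=(U,i)$ exactly once. It does not cross $f_j$ for $j\ne i$. It does not cross the image of any $e_l$ either. Indeed, every vertex of this path has at most one exponent sum that is non-zero modulo $M$, while the initial vertex of $e_l$ has at least two. By the first property of $U_2$, the image of the path $u_l$ crosses the image of $e_l$ exactly once and does not cross the image of $e_{l'}$ for $l'\ne l$. Lemma \ref{basis}, applied to the edges $f_1,\ldots,f_n,e_1,\ldots,e_r$, now gives a).

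In the same way $x_1^m,\ldots,x_n^m$ are part of a free basis of $U_1$. Define $\rho_0:U_1\to F$ by sending $x_i^m$ to $x_i$, and every other basis element $z$ to a representative of the coset $\delta_m^{-1}(zF_1)$. Then $\rho_0$ induces $\delta_m^{-1}$ modulo $F_1$, so $\rho_0(F_1)\subseteq F_1$. It follows from (\ref{series}) that $\rho_0(F_j)\subseteq F_j$ for all $j\ge1$. The restriction of $\rho_0$ to $U$ satisfies b).
\end{proof}

\subsection{The lifting}
Let $c\ge1$ and
$$G=F/\gamma_{c+1}(R).$$
Let $W=P\rtimes Q$, $N$ and $\varepsilon$ be as in Section \ref{wreath}.

\begin{prop}\label{prop-lift}
There are a subgroup $G_0$ of finite index in $G$ and a homomorphism $\rho:G_0\to W$ with the following properties.

a) For every admissible virtual endomorphism $\theta$ of $W$ there is a homomorphism $\theta^\sharp:\rho^{-1}(\dom\theta)\to G_0$ with $\rho\theta^\sharp=\theta\rho$.

b) There is a homomorphism $\mu:G\to G_0$ such that $\rho\mu$ is an embedding of $G$ in $P_a\rtimes Q$.

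c) There is a homomorphism $\iota:N\to G_0$ such that $\varepsilon\rho\iota$ is the identity of $N$.
\end{prop}

\begin{proof}
Apply Lemma \ref{factor} with $r=n+c$. Define $\rho:U\to W$ on the free basis by
$$\rho(x_i^m)=x_i\in Q,\qquad\rho(u_i)=a_i,\qquad\rho(u_{n+l})=b_l\qquad(1\le i\le n,\ 1\le l\le c),$$
and by $\rho(z)=\rho_0(z)R\in Q$ for the other basis elements $z$. The composite of $\rho$ with the projection $W\to Q$ is $\rho_0$ modulo $R$. This is checked on the basis, using $\rho_0(u_l)\in R$. Therefore
\begin{equation}\label{RP}
\rho(R)\subseteq P.
\end{equation}
So $\rho$ is trivial on $\gamma_{c+1}(R)$, and it induces a homomorphism on $G_0=U/\gamma_{c+1}(R)$, which we denote by the same letter.

Let $V=\langle x_1^m,\ldots,x_n^m,u_1,\ldots,u_r\rangle\le U$. Then $\rho(V)=W$, and we claim that
\begin{equation}\label{VP}
V\cap\rho^{-1}(P)\subseteq R.
\end{equation}
Write an element $v\in V$ as a word in the given generators, and let $f(x_1^m,\ldots,x_n^m)$ be obtained from it by deleting the $u_l$. The image of $\rho(v)$ in $Q$ is $f(x_1,\ldots,x_n)R$. If $\rho(v)\in P$, then $f(x_1,\ldots,x_n)\in R$. As $R$ is fully invariant, $f(x_1^m,\ldots,x_n^m)\in R$. This element is congruent to $v$ modulo $R$, which proves (\ref{VP}).

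a) The preimage $U_\theta$ of $\dom\theta$ in $U$ is a free group, and it contains $R$ by (\ref{RP}). Since $\rho(V)=W$, there is a homomorphism $\widetilde\theta:U_\theta\to V$ with $\rho\widetilde\theta=\theta\rho$. We have $\rho\widetilde\theta(R)\subseteq\theta(P)\subseteq P$, so $\widetilde\theta(R)\subseteq R$ by (\ref{VP}). Hence $\widetilde\theta$ preserves $\gamma_{c+1}(R)$ and induces the required map $\theta^\sharp$.

b) As $\gamma_{c+1}(R)$ is fully invariant, the map $x_i\mapsto u_ix_i^m$ induces an endomorphism $\mu$ of $G$. Its image lies in $G_0$, and $\rho\mu(x_i)=a_ix_i$. So $\rho\mu$ is the embedding of Lemma \ref{shmelkin}.

c) The group $R/\gamma_{c+1}(R)$ is nilpotent of class at most $c$. Hence $b_l\mapsto u_{n+l}$ defines a homomorphism $\iota:N\to G_0$, and $\varepsilon\rho\iota(b_l)=b_l$.
\end{proof}

\section{The proof of Theorem A}\label{proofA}

By Lemma \ref{sep} it is enough to prove that $F/F_k$ has a finite separating set of virtual endomorphisms. For $k=1$, and also for $n=1$, this is (\ref{dilation}). Let $n\ge2$ and suppose that $Q=F/F_k$ has a finite separating set. Put $c=c_{k+1}$ and $G=F/F_{k+1}$. Take $\Theta$ from Proposition \ref{prop-wreath}, and $G_0,\rho,\mu,\iota$ from Proposition \ref{prop-lift}.

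Let $\delta_2$ be the endomorphism of $N$ from Section \ref{nilp}. Define
$$\nu=\iota\circ\delta_2^{-1}\circ\varepsilon\circ\rho,\qquad\dom\nu=(\varepsilon\rho)^{-1}(\delta_2(N)).$$
This is a virtual endomorphism of $G$ with image in $G_0$, and $\varepsilon\rho\nu=\delta_2^{-1}\varepsilon\rho$. Consequently
\begin{equation}\label{nu}
\dom\nu^t=(\varepsilon\rho)^{-1}(\delta_2^t(N))\quad\hbox{ for all }t\ge1.
\end{equation}
We show that the finite set
$$\{\mu,\nu\}\cup\{\theta^\sharp\mid\theta\in\Theta\}$$
is separating for $G$.

Let $E\subseteq G\setminus\{1\}$ be finite. Then $\rho\mu(E)$ is a finite set of non-trivial elements of $P_a\rtimes Q$. Let $\theta=\theta_s\circ\cdots\circ\theta_1$, with $\theta_i\in\Theta$, be the composite that Proposition \ref{prop-wreath} provides for this set. Put
$$\psi=\theta_s^\sharp\circ\cdots\circ\theta_1^\sharp\circ\mu .$$
If $g\in E\cap\dom\psi$, then $\rho\mu(g)\in\dom\theta$ and
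$$\varepsilon\rho\psi(g)=\varepsilon\theta\rho\mu(g)\ne1.$$
Choose $t\ge1$ such that $\delta_2^t(N)$ contains none of these finitely many non-trivial elements. By (\ref{nu}) the domain of $\nu^t\circ\psi$ is disjoint from $E$. This completes the induction. \qed

\section{Free metabelian groups: the proof of Theorem B}\label{proofB}

Let $G=F/F''$. Write $\overline w\in\Z^n$ for the vector of exponent sums of $w$, and $e_1,\ldots,e_n$ for the standard basis of $\Z^n$.

\medskip
1. {\it The automaton.} Let $Y$ be the disjoint union of $n+1$ copies $Y_0,Y_1,\ldots,Y_n$ of the set $\{0,1\}^n$. The generator $x_j$ acts on each copy by adding $e_j$ modulo $2$. Its sections are defined as follows:
$$\hbox{for }z\in Y_0:\qquad x_j|_z=\begin{cases}x_j&\hbox{if }z_j=1,\\1&\hbox{otherwise;}\end{cases}$$
$$\hbox{for }z\in Y_i,\ i\ge1:\qquad x_j|_z=\begin{cases}x_1&\hbox{if }j=i\hbox{ and }z=0,\\1&\hbox{otherwise.}\end{cases}$$
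Since $F$ is free, these data extend uniquely to a self-similar structure on $F$.

For $z\in Y_0$ the section $w|_z$ has a geometric description. Draw the path of $w$ in the grid $\Z^n$ starting at $z$, and apply the map $v\mapsto\lfloor v/2\rfloor$, taken in each coordinate. This map collapses the edge from $v$ to $v+e_j$ exactly when $v_j$ is even. The resulting path starts at $0$ and is the path of $w|_z$. In particular
\begin{equation}\label{half}
\overline{w|_z}=\lfloor(z+\overline w)/2\rfloor\quad\hbox{ for }z\in Y_0.
\end{equation}

The subgroup $F'$ fixes $Y$ pointwise, so $w\mapsto w|_z$ is a homomorphism on $F'$. It takes values in $F'$ if $z\in Y_0$, and in $\langle x_1\rangle$ otherwise. In both cases it maps $F''$ into $F''$. Hence the structure passes to $G$. The set $\{1,x_1,\ldots,x_n\}$ is closed under sections, so it only remains to prove that the kernel $L$ of the action of $G$ on $Y^*$ is trivial.

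\medskip
2. {\it The kernel lies in $G'$.} If $w\in L$, then $\overline w\in2\Z^n$. By (\ref{half}), the section of $w$ at $0\in Y_0$ is an element of $L$ with exponent vector $\overline w/2$. Repeating this, we get $\overline w=0$.

\medskip
3. {\it Reduction to a unit cube.} Suppose that $L\ne1$. By Section \ref{magnus}, a non-trivial $w\in L$ is a non-zero $1$-cycle in the grid. Let $f_i(v)$ be the coefficient in $w$ of the edge from $v$ to $v+e_i$. Let $D\ge1$ be the least integer such that the support of $w$ lies in a translate of the cube $[0,D]^n$. We choose $w$ with $D$ minimal, and we fix $i$ with $f_i\ne0$.

For $z\in Y_0$ the cycle $w|_z$ is supported in a cube of side $\lceil D/2\rceil$. Its coefficient on the edge from $u$ to $u+e_i$ is
$$\sum_{\omega\in\{0,1\}^n,\ \omega_i=0}f_i(2u+e_i+\omega-z).$$
This is the coefficient of $x^{2u+e_i-z}$ in the Laurent polynomial
$$\Big(\sum_v f_i(v)x^v\Big)\prod_{j\ne i}(1+x_j^{-1}),$$
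which is not zero. As $u$ and $z$ vary, $2u+e_i-z$ runs over all of $\Z^n$. Hence $w|_z\ne1$ for some $z\in Y_0$. Since $w|_z\in L$, the minimality of $D$ gives $D=1$.

\medskip
4. {\it Conclusion.} Choose $v$ with $f_i(v)\ne0$, and let $z\in Y_i$ be congruent to $v$ modulo $2$. Then $w|_z=x_1^a$, where $a$ is the sum of the numbers $f_i(v')$ over all $v'\equiv v\pmod 2$. Distinct vertices of a unit cube are not congruent modulo $2$, so $a=f_i(v)\ne0$. Thus $L$ contains an element outside $G'$, which contradicts step 2. \qed

\section{Obstructions: the proofs of Theorems C and D}\label{proofCD}

\subsection{Virtual endomorphisms with non-abelian image}
The second half of the following proof is the argument of \cite{DS}.

\begin{lemma}\label{invariant}
Let $G=S_{n,d}$ with $n,d\ge2$, and let $B=G^{(d-1)}$. Let $K$ be a normal subgroup of $G$ that contains all $m$-th powers, where $m\ge1$. If $\varphi:K\to G$ is a homomorphism with non-abelian image, then
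$$\varphi(K\cap B)\subseteq B\qquad\hbox{and}\qquad\varphi(mB)\subseteq mB.$$
\end{lemma}

\begin{proof}
Put $Q=G/B$. Suppose that $\varphi(K\cap B)$ contains an element $g\notin B$. This abelian normal subgroup of $\varphi(K)$ lies in the centralizer of $g$, so it is infinite cyclic. Hence every $h\in\varphi(K)$ either centralizes or inverts $g$.

Suppose that $h$ inverts $g$. Then $h\notin B$, since $Q$ is torsion-free. So $h^2\notin B$, and both $g$ and $h$ lie in the cyclic centralizer of $h^2$, which is absurd. Therefore $\varphi(K)$ lies in the cyclic centralizer of $g$, contrary to the hypothesis. This proves the first inclusion.

Now choose $h\in K$ such that the image $q$ of $\varphi(h)$ in $Q$ is non-trivial. Let $b\in B$. The elements $mb$ and $(h-1)b=hbh^{-1}b^{-1}$ lie in $K\cap B$. Applying $\varphi$ to the identity $(h-1)(mb)=m\,((h-1)b)$, we get
$$(q-1)\,\varphi(mb)\in mB.$$
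So the image of $\varphi(mb)$ in $(\Z/m\Z)[Q]^n$ is fixed by $q$. It has finite support and $q$ has infinite order, so this image is zero. Thus $\varphi(mb)\in B\cap m\Z[Q]^n=mB$.
\end{proof}

For the rest of the section we fix a faithful self-similar action of $G=S_{n,d}$ on $Y^*$, where $n,d\ge2$. As before, $B=G^{(d-1)}$ and $Q=G/B$. Let $K$ be the kernel of the action on $Y$ and let $m=|G:K|$. For $y\in Y$ we have the homomorphism
$$\varphi_y:K\to G,\qquad\varphi_y(g)=g|_y.$$

\subsection{Proof of Theorem D}
For $h\in K$ and $g\in G$, formula (\ref{cocycle}) gives
$$\varphi_{y\cdot g}(g^{-1}hg)=(g|_y)^{-1}\varphi_y(h)\,g|_y .$$
So if $Y$ is a single orbit, then the subgroups $\varphi_y(K)$ are all conjugate.

If they are non-abelian, then by Lemma \ref{invariant} the non-trivial subgroup $mB\le K$ is closed under sections, and so it acts trivially. If they are abelian, then $K'$ acts trivially. But $K'\ne1$, since it contains $(x_1^m-1)mb$ for every $b\in B$. In both cases the action is not faithful. \qed

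\subsection{Proof of Theorem C}
Suppose that $d\ge3$ and that the action is finite-state. The group $Q=S_{n,d-1}$ is not abelian. Let $C=Q^{(d-2)}$, written multiplicatively, and let $\overline K$ be the image of $K$ in $Q$. Note that $mB\le K$ and $C^m\le\overline K$.

\medskip
1. {\it Three types of letters.} We say that a letter $y\in Y$ is

\smallskip
of type I if $\varphi_y(K)$ is abelian;

of type II if $\varphi_y(K)$ is not abelian but its image in $Q$ is abelian;

of type III if the image of $\varphi_y(K)$ in $Q$ is not abelian.
\smallskip

\noindent If $y$ has type II or III, then by Lemma \ref{invariant} the map $\varphi_y$ preserves $mB$ and induces a homomorphism $\overline\varphi_y:\overline K\to Q$. Moreover
\begin{equation}\label{equiv}
\varphi_y(q\,b)=\overline\varphi_y(q)\,\varphi_y(b)\quad\hbox{ for }q\in\overline K,\ b\in mB.
\end{equation}
If $y$ has type III, then Lemma \ref{invariant}, applied to $Q$ and $\overline\varphi_y$, gives $\overline\varphi_y(C^m)\subseteq C^m$.

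Call a word $v=y_1\cdots y_k$ {\bf regular} if all its letters have type III. The empty word is regular. For a regular word $v$ we have endomorphisms
$$\psi_v=\varphi_{y_k}\circ\cdots\circ\varphi_{y_1}\ \hbox{ of }mB,\qquad\overline\psi_v=\overline\varphi_{y_k}\circ\cdots\circ\overline\varphi_{y_1}\ \hbox{ of }C^m.$$
Here $\psi_v(b)=b|_v$, and (\ref{equiv}) gives
\begin{equation}\label{equiv2}
\psi_v(q\,b)=\overline\psi_v(q)\,\psi_v(b)\quad\hbox{ for }q\in C^m,\ b\in mB.
\end{equation}

\medskip
2. {\it A finite family of homomorphisms.} For a letter $y$ of type II, the group $A_y=\overline\varphi_y(\overline K)$ is free abelian of finite rank, because $K$ is finitely generated and $Q$ is torsion-free. Since $C$ has infinite rank, we can choose a non-trivial free abelian subgroup $T\le C^m$ whose rank is finite and larger than the rank of every $A_y$. For $v$ regular and $y$ of type II put
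$$\lambda_{v,y}=\overline\varphi_y\circ\overline\psi_v|_T:\ T\to A_y.$$
We claim that only finitely many different homomorphisms occur in this way.

Let $|\cdot|$ be the word length on $G$ with respect to $x_1,\ldots,x_n$. The generators and their inverses have only finitely many sections. So by (\ref{cocycle}) there is a constant $\kappa$ with
$$\big|\,g|_v\big|\le\kappa\,|g|\quad\hbox{ for all }g\in G,\ v\in Y^*.$$
Let $\|\cdot\|$ be the $\ell^1$-norm on $A_y$ with respect to some basis. An element $h\in K$ is a product of at most $|h|$ Schreier generators of $K$ and their inverses. So there is a constant $\kappa'$ with
$$\|\overline\varphi_y(hB)\|\le\kappa'\,|h|\quad\hbox{ for all }h\in K\hbox{ and all }y\hbox{ of type II}.$$

Let $t\in T$, and fix a representative $\widetilde t\in G$ of $t$. Given a regular word $v$ of length $k$, choose $e\ge1$ such that $g=\widetilde t^{\,e}$ fixes all words of length $k+1$. The sections of $g$ at all prefixes of $v$, including $v$ itself, then lie in $K$. Hence the image of $g|_v$ in $Q$ is $\overline\psi_v(t)^e$, and
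$$e\,\|\lambda_{v,y}(t)\|=\|\overline\varphi_y(g|_v\,B)\|\le\kappa\kappa'|g|\le\kappa\kappa'\,e\,|\widetilde t|.$$
So $\|\lambda_{v,y}(t)\|\le\kappa\kappa'|\widetilde t|$, and this bound does not depend on $v$. Letting $t$ run over a basis of $T$, we obtain the claim.

\medskip
3. {\it An element that acts trivially.} By the choice of the rank of $T$, every $\lambda_{v,y}$ has a non-trivial kernel. By step 2 there is therefore a finite non-empty set $E\subseteq T\setminus\{1\}$ that meets all these kernels. Choose $0\ne b\in B$ and put
$$w=\Big(\prod_{t\in E}(t-1)\Big)\,mb\ \in\ mB .$$
Since $B$ is a torsion-free $\Z[Q]$-module, $w\ne0$. The factors of the product commute, so for each $t\in E$ we can write $w=(t-1)w_t$ with $w_t\in mB$. If $v$ is regular, then by (\ref{equiv2})
\begin{equation}\label{wv}
w|_v=(\overline\psi_v(t)-1)\,\psi_v(w_t)\ \in\ mB\quad\hbox{ for every }t\in E.
\end{equation}

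Let $y$ be a letter of type I, and take any $t\in E$. We have $\psi_v(w_t)\in K$, and $\overline\psi_v(t)$ has a representative in $K$. So (\ref{wv}) expresses $w|_v$ as a commutator of two elements of $K$, and hence $w|_{vy}=\varphi_y(w|_v)$ is trivial.

Let $y$ be a letter of type II, and take $t\in E\cap\ker\lambda_{v,y}$. By (\ref{equiv}) and (\ref{wv}),
$$w|_{vy}=(\lambda_{v,y}(t)-1)\,\varphi_y\psi_v(w_t)=0 .$$

Thus the section of $w$ at a regular word lies in $mB\le K$, and its section at any other word is trivial. So $w$ and all its sections fix $Y$ pointwise, and $w$ acts trivially on $Y^*$. This contradicts faithfulness. \qed

\end{document}
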